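# A short proof of the uniformization of the universal vector extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=E/\Lambda$ be the Raynaud uniformization of an abelian or abeloid variety. Maculan described the universal cover of the universal vector extension of $A$, located the fundamental group inside it, and showed that the cover is contractible. We give a short proof in the same generality. The key step is that an analytic vector extension of a torus splits uniquely, as one sees by taking the constant term of a Laurent series. Contractibility follows from an explicit homotopy given by Taylor expansion.

## 1. Statement and background

### Setting

Let $K$ be a complete, non-trivially valued non-Archimedean field of any characteristic, with valuation ring $K^\circ$ and residue field $k$. Let $S$ be the generic fibre of an admissible formal $K^\circ$-scheme. The main case is that $S$ is the point $\mathcal M(K)$.

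Groups are commutative Berkovich analytic groups over $S$. We identify a vector bundle $F$ on $S$ with its vector group, and write $\omega_Y$ for the bundle of invariant differentials of a smooth group $Y$. Extensions are taken in sheaves for the G-topology. An extension by $F$ or $\mathbb G_m$ is a locally trivial torsor, so it is representable.

We are given a Raynaud uniformization
$$0\to T\to E\xrightarrow{p}B\to0,\qquad 0\to\Lambda\to E\xrightarrow{u}A\to0 .$$
Here $T$ is a split torus, $B$ is the generic fibre of a formal abelian scheme $\mathcal B$, and $\Lambda$ is a constant lattice. Locally on $A$, the map $u$ has the form $\Lambda\times U\to U$. Over an algebraically closed $K$, every abelian or abeloid variety has such a uniformization [BL, L]. Put $c=p|_\Lambda$.

We use two standard facts about $B$.

* After any base change, functions on $B$ come from the base. So homomorphisms from $B$ to $\mathbb G_m$ or to a vector group are trivial.
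* The generic fibre $\check B$ of the dual of $\mathcal B$ represents $S'\mapsto\operatorname{Ext}(B_{S'},\mathbb G_m)$, by means of the formal Poincaré bundle [BL, Proposition 6.2].

A **pair with coefficients in $N$** consists of an extension $H$ of $B$ by $N$ and a homomorphism $\ell:\Lambda\to H$ lifting $c$. The dual Raynaud extension
$$0\to\check T\to\check E\xrightarrow{\check p}\check B\to0$$
is defined as follows (cf. [M, §3.3]). The group $\check E(S')$ consists of the isomorphism classes of pairs over $S'$ with coefficients in $\mathbb G_m$, and $\check p$ forgets $\ell$. The torus $\check T$ has character group $\Lambda$, and a point $t$ of $\check T$ is the pair
$$\bigl(B\times\mathbb G_m,\ \lambda\mapsto(c(\lambda),\lambda(t))\bigr).\tag{1}$$
We obtain an exact sequence and a homomorphism
$$0\to\omega_{\check B}\xrightarrow{d\check p}\omega_{\check E}\xrightarrow{r}\omega_{\check T}\to0,
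\qquad \theta:\Lambda\to\omega_{\check T},\quad\theta(\lambda)=\lambda^*\tfrac{dz}{z}.$$
The uniformization $\check E\to\check A$ of the dual of $A$ identifies $\omega_{\check A}$ with $\omega_{\check E}$.

An extension $X^\natural$ of $X$ by a vector group $W$ is *universal* if push-out gives a bijection $\operatorname{Hom}_{\mathcal O_S}(W,F)\to\operatorname{Ext}(X,F)$ for every vector bundle $F$.

**Theorem (Maculan).** *The groups $A$ and $B$ have universal vector extensions $A^\natural$ and $B^\natural$, with vector parts $\omega_{\check A}=\omega_{\check E}$ and $\omega_{\check B}$ under the usual identifications. Put $E^\natural=A^\natural\times_AE$.*

**(a)** *As an extension of $E$, the group $E^\natural$ is uniquely isomorphic to the push-out of $B^\natural\times_BE$ along $d\check p$. In particular, dividing by $B^\natural\times_BE$ gives a projection $\operatorname{pr}:E^\natural\to\omega_{\check T}$.*

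**(b)** *Let $\Pi=\ker(E^\natural\to A^\natural)$. The projection to $E$ induces an isomorphism $\phi:\Pi\to\Lambda$, and $\operatorname{pr}\circ\phi^{-1}=\theta$.*

**(c)** *Suppose $S=\mathcal M(K)$. For every vector extension $G$ of $A$, the space $G\times_AE$ is contractible and is the universal cover of $G$. In particular $E^\natural$ is the universal cover of $A^\natural$, and $\Pi=\pi_1(A^\natural,0)$.*

For abelian varieties over an algebraically closed field, these are the two main theorems of [M, §1.3]. The statement also includes the abeloid and relative versions of [M, §4].

### Previous work

Universal vector extensions of abelian schemes are treated by Mazur and Messing [MM], and those of 1-motives by Deligne [D, §10.1]. Bertapelle [Bt, §2] describes the vector part for a 1-motive by the differentials of the dual semi-abelian scheme.

Over a finite extension of $\mathbb Q_p$, Coleman and Iovita [CI, Chapter I, §3] write down the universal extension of the 1-motive $[\Lambda\to E]$. In the proof of their Theorem 3.3 they use the "observation" that it is the pull-back of $A^\natural$, but give no argument for it there.

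The only complete proof of the theorem that I know is Maculan's. He points out an obstacle to a direct argument [M, §1.4]: since $E$ is not proper, it is not clear that an analytic vector extension of $E$ is algebraic. He therefore constructs a moduli space of connections from Atiyah extensions and compares it with the universal extension. He then computes a $\Lambda$-linearization through Baer sums, and evaluates it by a dévissage on toric bundles. For contractibility he invokes Berkovich's retraction theorem for polystable formal schemes [Bk, Theorem 5.2].

### What is new

The proof is new; the theorem is not. Lemma 1 removes the obstacle: every analytic vector extension of $E$ comes from $B$. This leads to two bijections
$$\operatorname{Hom}(\omega_{\check E},F)\ \cong\ \{\text{pairs with coefficients in }F\}/\!\cong\ \ \cong\ \operatorname{Ext}(A,F).$$
Parts (a) and (b) are read off by evaluating them at $\mathrm{id}$ and at $r$.

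No connections, Atiyah extensions, linearization computations or dévissage are needed. Duality for $A$ enters only in §4, to match the identification $\omega_{\check A}=\omega_{\check E}$ made in the statement. Part (c) is proved directly, without the retraction theorem and without assuming that $E$ or $B$ is contractible.

Several ideas are borrowed. Lemma 1 adapts the classical averaging argument for the cohomology of tori. Lemma 3 is the dual-numbers argument familiar from [MM]. In §5, the idea of compactifying is Maculan's, and the homotopy is an explicit version of Berkovich's in the smooth case.

## 2. Vector extensions of $A$ are pairs

**Lemma 1.** *Every extension of $T$ by a vector group $F$ has a unique splitting.*

*Proof.* Unique splittings glue, so we may assume that $S$ is affinoid and $F$ is free. Analytic maps $T^n\to F$ are then given by everywhere convergent Laurent series. We write $T$ multiplicatively.

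Two splittings differ by a homomorphism $h:T\to F$. Taking the constant term with respect to $z$ in $h(xz)=h(x)+h(z)$ gives $h_0=h(x)+h_0$, where $h_0$ is the constant term of $h$. So $h=0$.

For existence, note that $T$ is an increasing union of affinoid relative polyannuli, and the restriction maps between their algebras have dense image. Hence $H^1(T,\mathcal O)=0$ by Kiehl's Theorem B [K], and the extension has an analytic section $s$. The map $f(x,y)=s(x)+s(y)-s(xy)$ takes values in $F$ and satisfies
$$f(x,y)+f(xy,z)=f(y,z)+f(x,yz).$$
Let $h(x)$ be the constant term of $f(x,z)$ with respect to $z$. Taking constant terms with respect to $z$ in this identity gives
$$f(x,y)+h(xy)=h(y)+h(x).$$
Therefore $s-h$ is a homomorphism. ∎

Homomorphisms to $F$ vanish on both $T$ and $B$, so
$$\operatorname{Hom}(E,F)=0.\tag{2}$$

A pair $(H,\ell)$ with coefficients in $N$ defines an extension of $A$ by $N$:
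$$Q(H,\ell)=(H\times_BE)\big/\{(\ell(\lambda),\lambda):\lambda\in\Lambda\}.$$
This construction commutes with push-out in $N$. The quotient map and the projection to $E$ give an isomorphism of extensions of $E$:
$$H\times_BE\ \xrightarrow{\ \sim\ }\ Q(H,\ell)\times_AE,\qquad(\ell(\lambda),\lambda)\mapsto(0,\lambda).\tag{3}$$

**Proposition 2.** *The map $Q$ is a bijection from isomorphism classes of pairs with coefficients in $F$ to $\operatorname{Ext}(A,F)$.*

*Proof.* Let $G$ be an extension of $A$ by $F$. By Lemma 1, the inclusion $T\subset E$ lifts uniquely to a homomorphism $T\to G\times_AE$. Its cokernel $H$ is an extension of $B$ by $F$. Let $\ell(\lambda)$ be the image of $(0,\lambda)$ in $H$.

The map $G\times_AE\to H\times_BE$ is a morphism of extensions of $E$ by $F$, hence an isomorphism. Dividing by $\Lambda$ gives $G\cong Q(H,\ell)$.

Conversely, start from $G=Q(H,\ell)$. Under (3), the unique lift of $T$ is $t\mapsto(0,t)$. So the construction returns $(H,\ell)$. ∎

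## 3. Pairs are tangent vectors of $\check E$

For a space $X$ over $S$, let $X[F]$ be the thickening with structure sheaf $\mathcal O_X\oplus F_X$, where $F_X$ is the pull-back of $F$ and has square zero. Thus $X[F]=X\times_SS[F]$. For a smooth group $Y$, the definition of the cotangent space gives
$$\operatorname{Hom}(\omega_Y,F)=\ker\bigl(Y(S[F])\to Y(S)\bigr).\tag{4}$$
At the point attached to $\psi:\omega_Y\to F$, a function $g$ takes the value $g(0)+\psi(dg|_0)$.

**Lemma 3.** *For a group $X$ over $S$, the following categories are equivalent:*

* *extensions $H$ of $X$ by $F$;*
* *extensions $L$ of $X[F]$ by $\mathbb G_m$ over $S[F]$, together with a splitting $\sigma$ of $L|_S$.*

*The equivalence is natural in $X$ and $F$. Lifts to $H$ of a homomorphism $c:\Lambda\to X$ correspond to lifts to $L$ that restrict to $\sigma\circ c$ over $S$. For the trivial extensions, the lift $(c,v)$ corresponds to $(c,1+v)$.*

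*Proof.* There is an exact sequence of sheaves on $X$:
$$0\to F_X\xrightarrow{\,v\mapsto1+v\,}\mathcal O_{X[F]}^\times\to\mathcal O_X^\times\to1 .$$
So $F$-torsors on $X$ are equivalent to $\mathbb G_m$-torsors $L$ on $X[F]$ with a trivialization $\sigma$ on $X$. Explicitly, $H$ is the sheaf of sections of $L$ that restrict to $\sigma$.

This equivalence commutes with pull-back in $X$, with change of $F$, and with sums of torsors. An extension is a torsor together with an associative and commutative isomorphism $\mathrm{pr}_1^*H+\mathrm{pr}_2^*H\to m^*H$, where $m$ is the group law of $X$. Hence the equivalence carries extensions to extensions, and splittings to splittings. Finally, a lift of $c$ is a splitting of the pull-back along $c$. ∎

An extension of $B$ by $\mathbb G_m$ has at most one splitting, so for $X=B$ the datum $\sigma$ is unique when it exists. Apply (4) to $\check B$ and to $\check E$, and then apply Lemma 3. We get bijections, natural in $F$:
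$$\operatorname{Hom}(\omega_{\check B},F)\ \cong\ \operatorname{Ext}(B,F),\tag{5}$$
$$\operatorname{Hom}(\omega_{\check E},F)\ \cong\ \{\text{isomorphism classes of pairs with coefficients in }F\}.\tag{6}$$
By naturality, the extension $B^\natural$ attached to the identity in (5) is universal. The bijection (6) has two further properties.

**(i)** *The pair attached to $\varphi:\omega_{\check E}\to F$ has underlying extension $(\varphi\circ d\check p)_*B^\natural$.*

This holds because $\check p$ is the map that forgets $\ell$.

**(ii)** *The pair attached to $r:\omega_{\check E}\to\omega_{\check T}$ is $(B\times\omega_{\check T},\,(c,\theta))$.*

Indeed, under (4), $r$ is the image in $\check E$ of the point $t$ of $\check T$ attached to the identity of $\omega_{\check T}$. A character $\lambda$ takes there the value $\lambda(t)=1+\theta(\lambda)$. Now apply (1) and the last sentence of Lemma 3.

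## 4. Proof of (a) and (b)

Let $(H,\ell)$ be the pair attached by (6) to the identity of $\omega_{\check E}$, and put $A^\natural=Q(H,\ell)$. By naturality, the composite of (6) with $Q$ is $\varphi\mapsto\varphi_*A^\natural$. It is bijective by Proposition 2, so $A^\natural$ is universal.

By (i), $H=(d\check p)_*B^\natural$. So (3) gives
$$E^\natural\cong H\times_BE=(d\check p)_*(B^\natural\times_BE).$$
The isomorphism is unique by (2). This proves (a).

The group $\Pi$ consists of the points $(0,\lambda)$ of $A^\natural\times_AE$, so $\phi$ is an isomorphism. By (3), $\phi^{-1}(\lambda)$ is the point $(\ell(\lambda),\lambda)$ of $H\times_BE$.

By (ii), the push-out of $(H,\ell)$ along $r$ is $(B\times\omega_{\check T},(c,\theta))$. Projecting to the second factor gives a homomorphism $\rho:H\to\omega_{\check T}$ with
$$\rho|_{\omega_{\check E}}=r,\qquad\rho\circ\ell=\theta .$$
The composite $E^\natural\to H\xrightarrow{\rho}\omega_{\check T}$ and the map $\operatorname{pr}$ both restrict to $r$ on $\omega_{\check E}$. Their difference factors through $E$, so it vanishes by (2). Hence
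$$\operatorname{pr}(\phi^{-1}(\lambda))=\rho(\ell(\lambda))=\theta(\lambda).$$
This proves (b).

**The identifications are the usual ones.** Let $X$ be $A$ or $B$. A linear map $\omega_{\check X}\to F$ gives a point of $\check X(S[F])$ by (4). The Poincaré bundle at this point has transition functions $1+f_{ij}$, and Lemma 3 turns it into a vector extension with cocycle $f_{ij}$.

The rule $(1+f_{ij})\mapsto(f_{ij})$ is the definition of the usual isomorphism $\operatorname{Lie}\check X\cong H^1(X,\mathcal O_X)$, and of its relative version [BLR, §8.4, Theorem 1]. So the identity of $\omega_{\check X}$ yields the extension of class $\mathrm{id}$, which is the universal extension in its usual normalization. It is also the torsor used in [M, §§2.2–2.3]. For an abelian variety, the recipe makes sense algebraically and commutes with analytification.

For $X=B$, this recipe is our definition of $B^\natural$.

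For $X=A$, the uniformization $\check E\to\check A$ is by construction the map $(L,\ell)\mapsto Q(L,\ell)$; see [BL, Theorem 6.8], recalled in [M, §3.7]. By (3), $Q$ is characterized by its pull-back to $E$ together with the lift of $\Lambda$. Lemma 3 respects pull-backs and lifts, so it commutes with $Q$. The recipe therefore yields exactly our $A^\natural=Q(H,\ell)$, under the identification $\omega_{\check A}=\omega_{\check E}$. ∎

## 5. Proof of (c)

**Lemma 4.** *Let $\mathcal X$ be a quasi-compact, separated, smooth formal $K^\circ$-scheme with geometrically integral special fibre. Every non-empty Zariski open subset of its generic fibre $X$ is contractible.*

*Proof.* A *chart* is a non-empty affine open $\operatorname{Spf}R\subset\mathcal X$ with étale coordinates $z_1,\dots,z_d$. Put $R_K=R\otimes K$. The generic fibre $\mathcal M(R_K)$ consists of the multiplicative seminorms on $R_K$ that extend the absolute value of $K$ and are at most $1$ on $R$.

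By étaleness, there is a unique continuous $K^\circ$-algebra homomorphism, the Taylor expansion,
$$\tau:R\to R[[w_1,\dots,w_d]],\qquad\tau(f)=\sum_If_Iw^I,$$
with $f_0=f$ and $\tau(z_i)=z_i+w_i$. Extend it $K$-linearly. For $x\in\mathcal M(R_K)$ and $t\in[0,1]$, define $x_t$ by
$$|f(x_t)|=\sup_I|f_I(x)|\,t^{|I|}\qquad(f\in R_K).\tag{7}$$
For $t<1$ this is multiplicative by Gauss's lemma, and for $t=1$ by passing to the limit. It is at most $1$ on $R$, so $x_t\in\mathcal M(R_K)$. Clearly $x_0=x$.

*The point $x_1$ does not depend on $x$.* Let $f\in R_K$ be non-zero. After scaling, we may assume that $f\in R$ and that its image $\bar f$ in $\bar R=R\otimes k$ is non-zero. This is possible because residue norms on quotients of Tate algebras are attained [BGR, §5.2.7].

Let $\kappa$ be the residue field of the valued field $\mathcal H(x)$. Then $x$ reduces to a rational point of the smooth integral $\kappa$-variety $\operatorname{Spec}(\bar R\otimes_k\kappa)$. The reduction of $\sum f_I(x)w^I$ is the image of $\bar f$ in the completed local ring $\kappa[[w]]$ at that point. It is non-zero by Krull's intersection theorem. Hence $|f(x_1)|=1$ for every $x$.

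*The map $(x,t)\mapsto x_t$ is continuous.* We must show that each function (7) is continuous in $(x,t)$. For $t\le t_0<1$, it is a uniform limit of maxima of finitely many continuous functions. It is lower semicontinuous everywhere, being a supremum of continuous functions. By the previous step it attains its global maximum at every point $(x,1)$, so it is continuous there too.

*The maps glue.* Let $z'$ be other coordinates on $\operatorname{Spf}R$, with expansion $\tau'(f)=\sum f'_Iw'^I$. By the uniqueness of étale lifts, $\tau(f)$ is obtained from $\tau'(f)$ by substituting $w'_i=\tau(z'_i)-z'_i$. These series lie in $R[[w]]$ and have no constant term. So $f_J$ is an $R$-linear combination of the $f'_I$ with $|I|\le|J|$. The supremum (7) for $z$ is therefore at most that for $z'$, and by symmetry they are equal.

Formula (7) is also compatible with shrinking the chart. The generic fibres of finitely many charts form a closed cover of $X$, so we obtain a continuous map $X\times[0,1]\to X$. Any two charts meet, so this map is constant at $t=1$.

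Finally, (7) gives $|f(x_t)|\ge|f(x)|$. So the homotopy preserves every Zariski open subset, and contracts it if it is non-empty. ∎

Now let $S=\mathcal M(K)$, and let $G$ be an extension of $A$ by $F\cong\mathbb G_a^n$. By Proposition 2 and (3), $G\times_AE\cong H\times_BE$ for some extension $H$ of $B$ by $F$.

The group $E$ is a fibre product of $m=\dim T$ extensions of $B$ by $\mathbb G_m$. These are points of $\check B(K)=\check{\mathcal B}(K^\circ)$, so they come from line bundles on $\mathcal B$. Choose a finite affine cover $(\mathcal U_i)$ of $\mathcal B$ that trivializes these line bundles. The torsor $H$ is trivial on the affinoid generic fibres $U_i$, by Tate's acyclicity theorem.

Thus $H\times_BE$ is glued from the spaces $U_i\times\mathbb G_a^n\times\mathbb G_m^m$. On each additive coordinate $y$ and each multiplicative coordinate $x$, the transition maps have the form
$$y\mapsto y+b,\quad b\in\mathcal O(\mathcal U_i\cap\mathcal U_j)\otimes K,\qquad\qquad x\mapsto ax,\quad a\in\mathcal O(\mathcal U_i\cap\mathcal U_j)^\times .$$
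After rescaling the basis of $F$, the finitely many functions $b$ are integral. The same formulas then glue the formal schemes $\mathcal U_i\times(\mathbb P^1)^{n+m}$ into a $(\mathbb P^1)^{n+m}$-bundle $\mathcal X$ over $\mathcal B$.

This $\mathcal X$ satisfies the hypotheses of Lemma 4, and $H\times_BE$ is a non-empty Zariski open subset of its generic fibre. Hence $G\times_AE$ is contractible.

The map $G\times_AE\to G$ is a base change of $u$, so it is a covering with group $\Lambda$. It is therefore the universal cover, and its kernel is $\pi_1(G,0)$. This proves (c) and completes the proof of the theorem. ∎
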